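\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal{A}}

\begin{document}

{\large
\begin{center}
Zero-one law holds for order-invariant first order logic
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
}

\kern 1 cm

\begin{center}
{\bf Abstract}
\end{center}

We prove that order-invariant first order logic obeys the zero-one law, both on uniformly random relational structures and on $G(n,p)$ with $\min\{p,1-p\}=n^{-o(1)}$. Even convergence fails if invariance is required only for almost all graphs whose number of vertices lies in a set of logarithmic density~1.

\kern 1 cm

\section{Introduction}

A {\it signature} $\sigma$ is a finite list of relational symbols of positive arities. Some binary symbols may be declared {\it graph symbols}, and these are interpreted only by symmetric irreflexive relations. First order (FO) formulas are built from the symbols of $\sigma$ and equality. An FO$[<]$ formula may also use a linear order $<$ of the universe. It is {\it order-invariant} if, for every finite $\sigma$-structure and all values of the free variables, its truth value is the same for all linear orders. Such a formula describes the unordered structure. Gurevich observed that order-invariant sentences express strictly more than FO sentences do. See~\cite{Libkin,Schweikardt} for background.\\

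A structure on $[n]=\{1,\ldots,n\}$ assigns 0 or 1 to each {\it slot}. A slot is a symbol together with a tuple of the appropriate length, or a graph symbol together with an unordered pair of distinct elements. In the random structure $\A(n,p)$, the slots take the value 1 independently with probability $p$. So $\A(n,\frac12)$ is uniform, and one graph symbol gives the binomial random graph $G(n,p)$. We call $p=p(n)$ {\it dense} if $\min\{p,1-p\}=n^{-o(1)}$. An event holds {\it a.a.s.} if its probability tends to 1.

Glebskii, Kogan, Liogon'kii and Talanov in 1969~\cite{Glebskii} and Fagin in 1976~\cite{Fagin} proved the {\it zero-one law}: every FO sentence is a.a.s.\ true or a.a.s.\ false in $\A(n,\frac12)$. The same holds in $G(n,p)$ for all dense $p$ (see~\cite{Spencer}). In 1980, Lynch~\cite{Lynch} showed that the law survives the addition of a cyclic successor relation. A linear order destroys it: in 1987, Compton, Henson and Shelah~\cite{CHS} found an FO$[<]$ sentence whose probability has no limit. Shelah~\cite{Shelah} and Boppana and Spencer~\cite{BS} later proved that such a probability changes only by $o(1)$ from $n$ to $n+1$.

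Order-invariant logic lies between FO and FO$[<]$. It is known to share locality with FO, by theorems of Grohe and Schwentick~\cite{GS} and of Anderson, van Melkebeek, Schweikardt and Segoufin~\cite{AMSS}. Whether it also shares the zero-one law has, to the best of our knowledge, remained open. We prove that it does.

Our non-convergence example uses the method by which Egorova and Zhukovskii~\cite{EZ} disproved the existential monadic convergence law in $G(n,n^{-\alpha})$. Their sentence grows a structure for as long as possible and reports the parity of the last `floor' reached. The final size is trapped between two thresholds, and the floors are so far apart that, for suitable $n$, none of them falls between the thresholds. The answer then does not depend on the choices made on the way. This suggests a counterexample for order-invariant logic, in which the order makes the choices. We show that the construction works for all $n$ outside a sparse sequence of windows. By the law, which we derive from a concentration result for circuits, no sentence can keep changing its value across such windows and remain invariant.\\

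We do not treat $p=n^{-\alpha}$ with constant $\alpha\in(0,1)$. For rational $\alpha$, even FO sentences violate the zero-one law~\cite{SS}. For irrational $\alpha$, FO sentences obey it~\cite{SS}, and the order-invariant case is left open.

\section{The zero-one law}

For an FO$[<]$ sentence $\varphi$, let $P_n(\varphi,p)$ be the probability that $\A(n,p)$, with the usual order of $[n]$, satisfies $\varphi$.

\begin{theorem}
\label{main}
\
\begin{enumerate}
\item Let $\varphi$ be an order-invariant sentence. There is $t\in\{0,1\}$ such that $|P_n(\varphi,p)-t|=n^{-\omega(1)}$ for every dense $p$. More generally, for every order-invariant formula there is a quantifier-free formula without $<$ such that, for every dense $p$, the two define the same relation in $\A(n,p)$ with probability $1-n^{-\omega(1)}$.
\item Let $\varphi$ be an FO$[<]$ sentence such that $P_n(\varphi,\frac12)$ tends neither to 0 nor to 1. Then there are $\varepsilon>0$ and an infinite set of $n$ along which, a.a.s., the fraction of the orders of $\A(n,\frac12)$ that satisfy $\varphi$ lies in $[\varepsilon,1-\varepsilon]$.
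\item There are an FO$[<]$ sentence $\psi$ about graphs and a set $\mathcal{N}\subset\mathbb{N}$ of logarithmic density 1 with the following properties. Along $\mathcal{N}$, a.a.s.\ all $n!$ orders of $G(n,\frac12)$ give $\psi$ the same value. Along $\mathcal{N}$, the sequence $P_n(\psi,\frac12)$ has lower limit 0 and upper limit 1.
\end{enumerate}
\end{theorem}

By the second part, the zero-one law in $\A(n,\frac12)$ needs only that two random orders a.a.s.\ agree. By the third part, this agreement is needed for all large $n$, and not just for almost all $n$.

The first two parts rest on a result about circuits. Our circuits have AND and OR gates of unbounded fan-in, and their inputs are {\it literals}, that is, values of slots and their negations. A permutation $\pi$ of $[n]$ acts on slots and on structures in the natural way. For a function $f$ of structures on $[n]$, set
$$
 \bar f(A)=\frac{1}{n!}\sum_{\pi}f(\pi A).
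$$
As usual, $\|Y\|_q=({\sf E}|Y|^q)^{1/q}$.

\begin{theorem}
\label{circuits}
Let $p$ be dense, and let $\A=\A(n,p)$. Let $f=f_n$ be computed by circuits of constant depth and polynomial size. Then, for every fixed $q\geq 2$,
$$
 \bigl\|\bar f(\A)-{\sf P}(f(\A)=1)\bigr\|_q\leq n^{-1/2+o(1)}.
$$
In particular, if $f$ is invariant under isomorphisms, then one of the probabilities ${\sf P}(f(\A)=0)$ and ${\sf P}(f(\A)=1)$ is $n^{-\omega(1)}$.
\end{theorem}

For graph properties of depth two, the fact that one of these probabilities is $o(1)$ in $G(n,\frac12)$ follows by comparing the upper bound of Boppana~\cite{Boppana} on the total influence with the lower bound of Bourgain and Kalai~\cite{BK}. This comparison says nothing at depth three. Polynomial size is essential: containing a clique on about $2\log_2n$ vertices is decided in depth two and size $n^{O(\log n)}$, and has probability close to $\frac12$ for suitable $n$.\\

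The proofs are organized as follows. In Section~\ref{outside}, we prove Theorem~\ref{main}.3 by the scheme of~\cite{EZ}. The growing structure is an initial segment of the order. An extension property keeps it from stopping early, and a count keeps it from growing too long. We code sets by neighborhoods, a device familiar from~\cite{KS,CHS}.

Theorem~\ref{circuits}, proved in Section~\ref{inside}, is the new ingredient, and it uses different tools. We measure how often a fixed small set of elements matters for a gate after a random relabelling. Passing through a gate of fan-in $n^{1/4}$ loses a factor $n^{1/4}$ per element. A martingale inequality gains a factor $n^{1/2}$ per element, so the loss can be repaired at every level of the circuit. Sensitive sets of vertices and the reduction of fan-in come from Rossman's lower bound for cliques~\cite{Rossman}. Controlling a function through its higher differences is in the spirit of Kim and Vu~\cite{KV}.

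In Section~\ref{crossing}, we again compare a step with a gap, now with the opposite outcome. For an invariant sentence, $P_n$ eventually avoids every interval $[\varepsilon,1-\varepsilon]$, and its steps are too short to jump over such an interval.

\subsection{Non-convergence outside the windows}
\label{outside}

\subsubsection{The process}

Consider a linearly ordered graph, and name its vertices $1,\ldots,n$ according to the order. Fix $j\leq n$. For $x<y\leq j$, the {\it code} of $\{x,y\}$ is the least vertex $z>j$ whose neighbors in $[j]$ are exactly $x$ and $y$, if there is such a vertex. Distinct pairs have distinct codes. Let $Z_j$ be the set of codes.

We call $j$ {\it good} if all ${j\choose 2}$ pairs have codes and every subset of $Z_j$ equals $N(v)\cap Z_j$ for some vertex $v$. The number 1 is always good. The initial segment grows up to the largest good $j$, and we call $\lfloor\log_2j\rfloor$ the {\it floor} of the ordered graph.

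If $j$ is good, then each vertex $v$ defines a graph $\Gamma_v$ on $[j]$, whose edges are the pairs with codes adjacent to $v$. Every graph on $[j]$ arises in this way. So a quantifier over $v$ acts as a quantifier over all graphs on $[j]$.

\subsubsection{The sentence}

The relation `$z$ is the code of $\{x,y\}$ in $[j]$' is FO$[<]$ expressible. Hence so are the following.

\begin{itemize}
\item $\mathrm{GOOD}(j)$: all pairs have codes and, for every vertex $v$ and every $z\in Z_j$, there is a vertex $v'$ such that $N(v)\cap Z_j$ and $N(v')\cap Z_j$ differ exactly in $z$. Any subset of $Z_j$ is reached from any other by such changes, so this says that $j$ is good.
\item $\mathrm{DOUBLE}(j,x,y)$: $x<y\leq j$, and some $\Gamma_v$ is a perfect matching between $\{1,\ldots,x\}$ and $\{x+1,\ldots,y\}$. For good $j$ and $x,y\leq j$, this says that $y=2x$.
\item $\mathrm{ODD}(j)$: some $\Gamma_v$ is a matching whose set $X$ of covered vertices contains 1, and contains $y\in\{2,\ldots,j\}$ if and only if $\mathrm{DOUBLE}(j,x,y)$ holds for some $x\in X$. For good $j$, such an $X$ consists of the powers of two in $[j]$, and the matching exists if and only if $|X|$ is even. So this says that $\lfloor\log_2j\rfloor$ is odd.
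\end{itemize}
Therefore the sentence
$$
 \psi=\exists j\,\bigl[\mathrm{GOOD}(j)\wedge\mathrm{ODD}(j)\wedge\forall j'\,(j<j'\rightarrow\neg\mathrm{GOOD}(j'))\bigr]
$$
says that the floor is odd.

\begin{lemma}
\label{thresholds}
A.a.s.\ the following statements hold for all orders of $G(n,\frac12)$ simultaneously.
\begin{enumerate}
\item If $2^{j\choose 2}>n$, then $j$ is not good.
\item If $j\geq 3$ and $2^{j\choose 2}\leq n/(\log_2n)^3$, then $j$ is good.
\end{enumerate}
\end{lemma}

Let us derive Theorem~\ref{main}.3. For $a\geq 2$, define $N_a$ by $\log_2N_a={2^a\choose 2}$, and put
$$
 \mathcal{N}_a=\{n:\ N_a(\log_2N_a)^4\leq n<N_{a+1}\},\qquad \mathcal{N}=\bigcup_{a\geq 2}\mathcal{N}_a.
$$
The windows are the omitted intervals $[N_a,N_a(\log_2N_a)^4)$. The sum of $1/n$ over the windows with indices at most $a$ is $O(a^2)$, while $\ln N_a$ has order $4^a$. So $\mathcal{N}$ has logarithmic density 1.

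Let $a$ be large and $n\in\mathcal{N}_a$. Then $\log_2n\leq 5\log_2N_a$, and so $N_a\leq n/(\log_2n)^3$. By Lemma~\ref{thresholds}, a.a.s., in every order, $2^a$ is good and no $j\geq 2^{a+1}$ is good. Thus every order has floor $a$, and satisfies $\psi$ if and only if $a$ is odd. Since $\mathcal{N}_a\neq\varnothing$ for all large $a$, the statement follows.

\subsubsection{Proof of Lemma~\ref{thresholds}}

\noindent 1. If $j$ is good, then distinct subsets of $Z_j$ require distinct vertices $v$.

\medskip

\noindent 2. Put $L=\log_2n$ and $k=\lfloor L-3\log_2L\rfloor$. Say that a set $S$ is {\it shattered} if each of its subsets equals $N(v)\cap S$ for some $v\notin S$. Subsets of a shattered set are shattered. The probability that some $k$-set is not shattered is at most
$$
 n^k2^k(1-2^{-k})^{n-k}\leq e^{O(L^2)-L^3/2}\to 0.
$$
Suppose that all $k$-sets are shattered, and fix any order. For $j$ as in the statement, $j\leq{j\choose 2}\leq k$. Since $[j]$ is shattered, all pairs have codes. Since $Z_j$ is shattered, $j$ is good. $\Box$

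\subsection{Concentration for constant-depth circuits}
\label{inside}

\subsubsection{The circuit}

Fix $\sigma$, a dense $p$, and the sequence of circuits from Theorem~\ref{circuits}. All fan-ins are polynomial in $n$. So each gate can be replaced by a tree of constant depth of gates of the same kind, each with fan-in at most $\lceil n^{1/4}\rceil$. The new circuit still has constant depth $D$ and polynomial size, and from now on we work with it.

Its {\it nodes} are the literals and the gates, and we identify a node with the function it computes. Literals have {\it level} 0. A gate has the least positive level exceeding the levels of its inputs. For a tuple of nodes $g=(g_1,\ldots,g_m)$, we write $g(A)=(g_1(A),\ldots,g_m(A))$. All the estimates below are uniform in the choice of nodes, as long as $m$ is fixed.

The {\it support} $V(e)$ of a slot $e$ is the set of elements occurring in it. There are constants $r$ and $b$ such that $1\leq|V(e)|\leq r$ for all $e$, and each set is the support of at most $b$ slots. We say that $e$ is {\it inside} $U$ if $V(e)\subseteq U$. Let $A\oplus e$ be obtained from $A$ by changing the value of $e$.

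For every real function $F$ of structures and every $q\geq 2$,
\begin{equation}
 \|F(\A)-{\sf E}F(\A)\|_q\leq C_q\Bigl(\sum_e\|F(\A)-F(\A\oplus e)\|_q^2\Bigr)^{1/2},
\label{martingale}
\end{equation}
where $C_q$ depends only on $q$. Indeed, expose the slots one at a time, and let $d_e$ be the differences of the Doob martingale of $F$. Burkholder's inequality~\cite{Burkholder} states that $\|\sum_e d_e\|_q\leq C_q\|(\sum_e d_e^2)^{1/2}\|_q$. By Minkowski's inequality, this is at most $C_q(\sum_e\|d_e\|_q^2)^{1/2}$. Finally, $d_e$ is a conditional expectation of $F-{\sf E}_eF$, where ${\sf E}_e$ averages over the slot $e$, and $|F(A)-{\sf E}_eF(A)|\leq|F(A)-F(A\oplus e)|$. So~(\ref{martingale}) follows from Jensen's inequality.

\subsubsection{The cores}

Let $g$ be a tuple of nodes, $A$ a structure, and $U\subseteq[n]$ a non-empty set. Let $Q(U,A)$ be the set of structures that differ from $A$ only in slots inside $U$. A slot $e$ inside $U$ is {\it active} for $(g,U,A)$ if $g(B)\neq g(B\oplus e)$ for some $B\in Q(U,A)$. We call $U$ a {\it core} of $g$ at $A$ if $U$ is the union of the supports of the active slots.

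Let $\kappa_g(U,A)$ be the indicator of this event. It does not depend on the values of the slots inside $U$. Set
$$
 K_g(U,A)=\frac{1}{n!}\sum_{\pi}\kappa_g(\pi U,\pi A).
$$
We have $K_g(\pi U,\pi A)=K_g(U,A)$, and $\pi\A$ is distributed as $\A$. So the distribution of $K_g(U,\A)$ depends on $U$ only through $|U|$.

\begin{lemma}
Fix positive integers $m,u$ and a real $q\geq 2$. Let $g$ be an $m$-tuple of nodes.
\begin{enumerate}
\item The expected number of $u$-element cores of $g$ at $\A$ is at most $n^{o(1)}$.
\item If $|U|=u$, then $\|K_g(U,\A)\|_q\leq n^{-u+o(1)}$.
\end{enumerate}
\label{cores}
\end{lemma}

Let us derive Theorem~\ref{circuits}. If $f(A)\neq f(A\oplus e)$, then $V(e)$ is a core of $f$ at $A$. Applying this to $\pi A$ and $\pi e$ and averaging over $\pi$, we get
$$
 |\bar f(A)-\bar f(A\oplus e)|\leq K_f(V(e),A).
$$
There are at most $bn^u$ slots with supports of size $u$, and ${\sf E}\bar f(\A)={\sf P}(f(\A)=1)$. By~(\ref{martingale}) and Lemma~\ref{cores}.2,
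$$
 \bigl\|\bar f(\A)-{\sf P}(f(\A)=1)\bigr\|_q\leq C_q\Bigl(\sum_{u=1}^r bn^u\,n^{-2u+o(1)}\Bigr)^{1/2}=n^{-1/2+o(1)}.
$$

Now let $f$ be invariant, so that $\bar f=f$. When $f$ takes its less likely value, it differs from its expectation by at least $\frac12$. By Markov's inequality, this has probability at most $n^{-q/2+o(1)}$. As $q$ is arbitrary, the theorem follows.

\subsubsection{Proof of Lemma~\ref{cores}}

\noindent 1. We use H\aa stad's switching lemma~\cite{Hastad} in the following form (see~\cite[Section 4.4]{ODonnell}). Let a function be given by a DNF or a CNF of width at most $w$. Independently, leave each variable free with probability $\theta$, and otherwise fix it to a uniformly random bit. Then the probability that the restricted function has decision tree depth at least $w$ is at most $(5\theta w)^w$.

Fix $\eta>0$, and put $p_0=\min\{p,1-p\}$. We generate $\A$ in stages.
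\begin{itemize}
\item Each slot is left free with probability $2p_0$. Otherwise it is fixed to 0 if $p\leq\frac12$, and to 1 if $p>\frac12$.
\item We apply $D$ successive restrictions with $\theta=n^{-\eta/D}$ to the free slots.
\item The slots that are still free, which we call {\it surviving}, receive uniformly random bits.
\end{itemize}
The slots are treated independently. Each of them ends up equal to 1 with probability $p$, and survives with probability $2p_0n^{-\eta}$.

Let $w$ be a large constant. Suppose that, after $i-1$ of the $D$ restrictions, all nodes of levels less than $i$ have decision trees of depth at most $w$. This is true for $i=1$. Then each gate of level $i$ is a DNF or a CNF of width at most $w$, and the switching lemma applies to it in the $i$-th restriction. Choose $w$ so that the number of gates times $(5\theta w)^w$ is at most $n^{-u}$ for large $n$. Then, with probability at least $1-n^{-u}$, every node depends on at most $2^w$ surviving slots after the last restriction.

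Call a core $U$ of $g$ at $\A$ {\it visible} if all slots inside $U$ survive. The active slots of a visible core are among those on which the restricted $g$ depends. So, with probability at least $1-n^{-u}$, all visible cores are contained in one set of at most $rm2^w$ elements. Hence the expected number of visible cores of size $u$ is at most $2^{rm2^w}+1$.

On the other hand, a $u$-set $U$ has at most $k=b2^u$ slots inside it, and their survival is independent of $\kappa_g(U,\A)$. Therefore the expected number of all cores of size $u$ is at most
$$
 (2^{rm2^w}+1)(2p_0n^{-\eta})^{-k}=n^{\eta k+o(1)}.
$$
Since $\eta$ is arbitrary, the first statement follows.

\medskip

\noindent 2. We need three estimates of $K_g$.\\

{\bf Expectation.} For a uniformly random $\pi$, the set $\pi U$ is a uniformly random $u$-set, and $\pi\A$ is independent of $\pi$ and distributed as $\A$. So, by the first part,
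\begin{equation}
 {\sf E}K_g(U,\A)\leq n^{o(1)}\Big/{n\choose u}=n^{-u+o(1)}.
\label{mean}
\end{equation}

{\bf Changing one slot.} If $e$ is inside $U$, then $K_g(U,A\oplus e)=K_g(U,A)$. Otherwise, we claim that
\begin{equation}
 |K_g(U,A)-K_g(U,A\oplus e)|\leq K_g(U\cup V(e),A).
\label{difference}
\end{equation}
Put $U'=U\cup V(e)$. It is enough to show that $U'$ is a core at $A$ whenever $\kappa_g(U,A)\neq\kappa_g(U,A\oplus e)$. Applying this to $\pi U,\pi A,\pi e$ and averaging then gives~(\ref{difference}).

The set $Q(U',A)$ contains both $Q(U,A)$ and $Q(U,A\oplus e)$, and $U$ is a core at one of $A$ and $A\oplus e$. So $U$ is covered by the supports of slots active for $(g,U',A)$. The slot $e$ is also active for $(g,U',A)$. Indeed, otherwise $g(B)=g(B\oplus e)$ for all $B\in Q(U,A)$. Then the same slots would be active for $(g,U,A)$ and for $(g,U,A\oplus e)$, and the two indicators would be equal. Thus $U'$ is a core.\\

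{\bf Passing through one level.} Let $\mathcal{H}$ be a set of nodes whose values determine the value of $g$. Then
\begin{equation}
 K_g(U,A)\leq\sum_{h\in\mathcal{H}^{|U|}}K_h(U,A).
\label{level}
\end{equation}
To see this, let $U$ be a core of $g$ at $A$. For each $x\in U$, choose a slot $e_x$ inside $U$ with $x\in V(e_x)$ and a structure $B_x\in Q(U,A)$ such that $g(B_x)\neq g(B_x\oplus e_x)$. Some node $h_x\in\mathcal{H}$ takes different values on these two structures. Then $U$ is a core of the tuple $(h_x)_{x\in U}$ at $A$. This proves~(\ref{level}) with $\kappa$ in place of $K$, and it remains to average over $\pi$.\\

{\bf Induction.} Fix $q$. We prove by induction on $\ell\leq D$ that the second statement of the lemma holds, for all fixed $m$ and $u$, for tuples of nodes of levels at most $\ell$.

Let $\ell=0$. A core of an $m$-tuple of literals is the union of the supports of some of the corresponding $m$ slots. So all cores, at all structures, belong to one family of at most $2^m$ sets. Hence $K_g(U,A)\leq 2^m/{n\choose u}$ for every $A$.

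Assume the statement for $\ell$, and let $g$ be an $m$-tuple of nodes of levels at most $\ell+1$. For a fixed $v\geq 1$, write $a_v=\|K_g(W,\A)\|_q$, where $|W|=v$. Let $\mathcal{H}$ consist of the literals in $g$ and the inputs of the gates in $g$. These nodes have levels at most $\ell$, and $|\mathcal{H}|\leq m\lceil n^{1/4}\rceil$. By~(\ref{level}) and the induction hypothesis for $v$-tuples,
\begin{equation}
 a_v\leq|\mathcal{H}|^v\,n^{-v+o(1)}\leq n^{-3v/4+o(1)}.
\label{crude}
\end{equation}

We now remove the loss in~(\ref{crude}). For $1\leq j\leq r$, there are at most $b2^vn^j$ slots $e$ with $|V(e)\setminus W|=j$. Apply~(\ref{martingale}) to $F=K_g(W,\cdot)$, and use~(\ref{mean}) and~(\ref{difference}). We get
$$
 a_v\leq n^{-v+o(1)}+C\sum_{j=1}^r n^{j/2}a_{v+j},
$$
where $C$ depends only on $v$, $q$ and $\sigma$. In terms of $\beta_v=n^{v/2}a_v$, this reads
\begin{equation}
 \beta_v\leq n^{-v/2+o(1)}+C(\beta_{v+1}+\ldots+\beta_{v+r}).
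\label{recursion}
\end{equation}
For $2u\leq v<2u+r$, estimate~(\ref{crude}) gives $\beta_v\leq n^{-v/4+o(1)}\leq n^{-u/2+o(1)}$. Applying~(\ref{recursion}) successively for $v=2u-1,2u-2,\ldots,u$, we obtain $\beta_v\leq n^{-u/2+o(1)}$ for these $v$ as well. In particular, $a_u\leq n^{-u+o(1)}$. This completes the induction and the proof of the lemma. $\Box$

\subsection{Crossing a window}
\label{crossing}

It remains to prove the first two parts of Theorem~\ref{main}. Let $\varphi$ be an FO$[<]$ sentence, and let $f_n(A)$ be its truth value in $A$ with the usual order of $[n]$. Replace the quantifiers by AND and OR gates of fan-in $n$, replace the atomic formulas $x<y$ and $x=y$ by constants, and move the negations to the inputs. This gives circuits of constant depth and polynomial size for $f_n$. The number $\bar f_n(A)$ is the fraction of the orders of $A$ that satisfy $\varphi$. Write $P_n=P_n(\varphi,\frac12)$.

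\subsubsection{The length of a step}

We claim that
\begin{equation}
 |P_{n+1}-P_n|\leq n^{-1/2+o(1)}.
\label{smooth}
\end{equation}
For graphs, estimates of this kind are due to Shelah~\cite{Shelah} and Boppana and Spencer~\cite{BS}. We include a proof, since we need all signatures.

Add a unary symbol $Z$ to $\sigma$, and consider the uniformly random structure of the new signature on $[2n+1]$. Let $f'$ be the truth value of $\varphi$ with all quantifiers restricted to $Z$. If changing the slot $Z(x)$ changes $f'$, then $\{x\}$ is a core of $f'$. So, by Lemma~\ref{cores}.1, for an independent uniformly random $x\in[2n+1]$, this happens with probability at most $n^{-1+o(1)}$.

The event $\{|Z|=n,\ x\notin Z\}$ has probability $\Omega(n^{-1/2})$. Conditionally on it, $Z$ and $Z\cup\{x\}$ induce uniformly random ordered $\sigma$-structures of sizes $n$ and $n+1$. These disagree on $\varphi$ with conditional probability at most $n^{-1/2+o(1)}$, which proves~(\ref{smooth}).

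\subsubsection{Sentences}

By~(\ref{smooth}), if $\min\{P_n,1-P_n\}\to 0$, then $P_n$ eventually stays on one side of $\frac12$, and so it tends to 0 or to 1.

Under the assumption of Theorem~\ref{main}.2, there is therefore an $\varepsilon>0$ such that $P_n\in[2\varepsilon,1-2\varepsilon]$ for infinitely many $n$. By Theorem~\ref{circuits}, a.a.s.\ $|\bar f_n(\A(n,\frac12))-P_n|<\varepsilon$. This proves Theorem~\ref{main}.2.\\

Now let $\varphi$ be order-invariant. Then $f_n$ is invariant under isomorphisms. By Theorem~\ref{circuits},
\begin{equation}
 \min\{P_n(\varphi,p),1-P_n(\varphi,p)\}=n^{-\omega(1)}\quad\text{for every dense }p.
\label{degenerate}
\end{equation}
In particular, $P_n$ tends to some $t\in\{0,1\}$.

Let $p$ be dense, and suppose that $|P_n(\varphi,p)-t|>\frac12$ for infinitely many $n$. For fixed $n$, the probability of $\varphi$ is a polynomial in $p$. So, for each large such $n$, there is $p'(n)$ between $p(n)$ and $\frac12$ with $P_n(\varphi,p')=\frac12$. Put $p'(n)=\frac12$ for all other $n$. Then $p'$ is dense, and this contradicts~(\ref{degenerate}). Hence $|P_n(\varphi,p)-t|\leq\frac12$ for large $n$, and~(\ref{degenerate}) gives $|P_n(\varphi,p)-t|=n^{-\omega(1)}$.

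\subsubsection{Formulas}

Let $\varphi(x_1,\ldots,x_k)$ be order-invariant. Treating each pattern of equalities between the variables separately, we may restrict attention to tuples $\bar a$ of $k$ distinct elements. Let $\tau$ be an assignment to the slots inside $\bar a$. There are finitely many such assignments, and each is described by a quantifier-free formula.

The remaining slots form a structure on the other $n-k$ elements, in a larger signature $\sigma'$. An ordinary symbol of $\sigma$ contributes one symbol to $\sigma'$ for each way of substituting entries of $\bar a$ into a proper subset of its argument places. A graph symbol contributes itself and $k$ unary symbols. Conditionally on $\tau$, this is the random $\sigma'$-structure with the same $p$.

Place $\bar a$ at the beginning of the order, and split each quantifier into $k$ cases for the entries of $\bar a$ and one quantifier over the other elements. This turns $\varphi(\bar a)$ into a sentence $\varphi_\tau$ in $\sigma'$ and $<$, which is order-invariant because $\varphi$ is. By the case of sentences, $\varphi_\tau$ takes a value $t_\tau$, not depending on $p$, with probability $1-n^{-\omega(1)}$.

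The required quantifier-free formula is the disjunction of the descriptions of all $\tau$ with $t_\tau=1$. For each $\bar a$, it disagrees with $\varphi(\bar a)$ with probability $n^{-\omega(1)}$. The union bound over the at most $n^k$ tuples completes the proof of Theorem~\ref{main}. $\Box$

\end{document}
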